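# A short proof of the canonical form for a Hermitian form and a self-adjoint antilinear operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Sykes–Zelenko canonical form for a nondegenerate Hermitian form together with a self-adjoint antilinear operator. A triangular Gram matrix splits off one block of the operator, and a single square root then normalizes the form, whatever the type of the block. No other canonical form is used, not even Jordan's. We also prove uniqueness and determine exactly which signs are invariants.

## 1. The theorem

A *pair* $(\ell,A)$ on a finite-dimensional complex space $W$ consists of a nondegenerate Hermitian form $\ell$, linear in its first argument, and an antilinear operator $A$ that is self-adjoint:
$$\ell(Ax,y)=\ell(Ay,x).\tag{1}$$
Applying (1) and its complex conjugate gives
$$\ell(A^2x,y)=\ell(Ay,Ax)=\ell(x,A^2y).\tag{2}$$
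In coordinates, $\ell(x,y)=y^*Hx$ and $Ax=C\bar x$, and (1) says that $HC$ is symmetric.

Let $J_{\lambda,k}=\lambda I_k+T_k$ be the upper triangular $k\times k$ Jordan block. Let $S_k$ be the $k\times k$ matrix with ones on the antidiagonal and zeros elsewhere. Put
$$\Lambda=\{\lambda\in\mathbb C:\operatorname{Re}\lambda\ge0,\ \operatorname{Im}\lambda\ge0\}.$$
Squaring maps $\Lambda$ bijectively onto the closed upper half-plane. For $\lambda\in\Lambda$ and $k\ge1$, define
$$(H_{\lambda,k},C_{\lambda,k})=\begin{cases}(S_k,\ J_{\lambda,k})&\text{if }\lambda\in\mathbb R,\\[4pt] \left(S_{2k},\ \begin{pmatrix}0&J_{\lambda^2,k}\\ I_k&0\end{pmatrix}\right)&\text{if }\lambda\notin\mathbb R.\end{cases}$$
The product $H_{\lambda,k}C_{\lambda,k}$ is $S_kJ_{\lambda,k}$ or $S_k\oplus S_kJ_{\lambda^2,k}$, and so is symmetric. Hence, for $\varepsilon=\pm1$, the matrices $(\varepsilon H_{\lambda,k},C_{\lambda,k})$ define a pair, the *block* $B(\varepsilon,\lambda,k)$. On this block $A^2$ has the matrix
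$$J_{\lambda,k}^2\quad(\lambda\in\mathbb R),\qquad J_{\lambda^2,k}\oplus J_{\bar\lambda^2,k}\quad(\lambda\notin\mathbb R).\tag{3}$$
Call $(\lambda,k)$ *signed* if $\lambda>0$, or if $\lambda=0$ and $k$ is odd.

**Theorem.** *Let $(\ell,A)$ be a pair on $W$.*

**(a)** *$W$ is an $\ell$-orthogonal direct sum of $A$-invariant subspaces, on each of which the pair is a block $B(\varepsilon,\lambda,k)$ in a suitable basis. The $\lambda$ that occur are the elements of $\Lambda$ whose squares are eigenvalues of $A^2$.*

**(b)** *The pair determines the number of blocks with given $(\lambda,k)$. If $(\lambda,k)$ is signed, it also determines how many of them have each sign.*

**(c)** *If $(\lambda,k)$ is not signed, then $B(1,\lambda,k)$ and $B(-1,\lambda,k)$ differ only by a change of basis.*

*Thus, if we take $\varepsilon=1$ whenever $(\lambda,k)$ is not signed, the block diagonal matrices of $\ell$ and $A$ are unique up to a permutation of the blocks.*

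This is the main theorem of Sykes and Zelenko [9, Theorem 2.2], with its uniqueness clause made precise. Their statement allows a sign on every block and asserts uniqueness up to permutation. By (c), this needs the convention above: for example, $(S_2,J_{0,2})$ and $(-S_2,J_{0,2})$ represent the same pair. So (b) is the strongest uniqueness statement that holds.

## 2. Earlier work and what is new

A pair is equivalent to the nondegenerate Hermitian form $\ell$ together with the symmetric bilinear form $\ell(x,Ay)$. The simultaneous reduction of a Hermitian and a symmetric form was studied by Izotov [6] and Ermolaev [1].

Hua [5] and Hong [3] classified Hermitian matrices under complex orthogonal \*congruence. This covers the case of invertible $A$, with different blocks. Starčič [8] proved the uniqueness of Hong's form by solving block Toeplitz matrix equations. The matrices $C_{\lambda,k}$ come from the Hong–Horn form for a single antilinear operator [4].

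I have not had access to the texts of [1] and [6], and I rely on [8] for the contents of [3] and [5]. The comparison here is with the two routes to the full theorem that I know.

- **The proof in [9]** uses the canonical form for a self-adjoint linear operator [2, Theorem 5.1.1] and Takagi's factorization. It treats positive, zero, negative and nonreal eigenvalues of $A^2$ separately, with a different normalization of $\ell$ in each case. The positive case alone uses three auxiliary filtrations, Hankel and Toeplitz recursions, and a finite Fourier series.
- **The general theory of forms in categories with involution** (see [7]) takes the classification of the underlying objects as input, which here means [4]. It then uses their endomorphism rings, the Krull–Schmidt theorem, and Hermitian forms over division rings.

What is new in this paper is the proof. It uses only the existence of eigenvalues, polarization, the binomial series of a nilpotent operator, and Sylvester's law of inertia. There are three simplifications.

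1. One elementary lemma, applied to a suitable *symmetric* form, gives the generator of a block in every case.
2. One $2\times2$ determinant handles negative and nonreal eigenvalues together, with no adjustment of the generator.
3. Gram matrices need only be shown to be invertible. One argument, which does not refer to the type of the block, replaces the four normalizations.

The individual devices are classical. Splitting off a longest Jordan chain and reading signs from an inertia are standard for linear operators [2, Chapter 5]. The real spaces $\ker(A-\lambda)^k$ appear in [9]. The combination of Fitting's lemma with a power-series square root appears in [7, §1].

## 3. A lemma

**Lemma.** *Let $\beta$ be a nondegenerate symmetric bilinear or Hermitian form on a finite-dimensional real or complex space. Let $N$ be a singular linear operator with $\beta(Nx,y)=\beta(x,Ny)$. Let $k\ge1$ be least with $\ker N^k=\ker N^{k+1}$, and put $V=\ker N^k$. Then:*

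(i) *$\beta$ is nondegenerate on $V$.*

(ii) *Some $v\in V$ has $\beta(N^{k-1}v,v)\ne0$.*

(iii) *If $\omega:V\times V\to\mathbb C$ is real-bilinear and $\omega(Nx,y)=\pm\omega(x,(N+\sigma)y)$ for a fixed sign and a fixed scalar $\sigma\neq0$, then $\omega=0$.*

*Proof.* (i) We have $\operatorname{im}N^k\subseteq V^\perp$, with equality by counting dimensions. Also $\operatorname{im}N^k\cap V=0$, because $\ker N^{2k}=\ker N^k$.

(ii) Since $N^{k-1}V\ne0$, part (i) shows that the symmetric or Hermitian form $\beta(N^{k-1}x,y)$ on $V$ is nonzero. By polarization it is nonzero at some $(v,v)$.

(iii) We have $0=\omega(N^kx,y)=\pm\omega(x,(N+\sigma)^ky)$, and $N+\sigma$ is bijective on $V$. ∎

## 4. Existence

Call a complex subspace $U\subseteq W$ a *summand* if it is $A$-invariant and $\ell$ is nondegenerate on it. Then $W=U\oplus U^\perp$, and $U^\perp$ is also a summand by (1). Call the pair *indecomposable* if $W\ne0$ and its only summands are $0$ and $W$.

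### Finding a block of $A$

**Proposition 1.** *If $W\neq0$, some summand has a basis in which $A$ has the matrix $C_{\lambda,k}$, for some $\lambda\in\Lambda$ and $k\ge1$.*

*Proof.* Choose $\lambda\in\Lambda$ such that $\mu=\lambda^2$ is an eigenvalue of $A^2$, taking $\lambda=0$ if $A$ is singular. This is possible because an invertible $A$ maps each eigenvector of $A^2$ to one with the conjugate eigenvalue.

We use the fact that vectors with an invertible Gram matrix for $\ell$ are linearly independent over $\mathbb C$ and span a nondegenerate subspace.

**Case 1: $\lambda$ is real.** Regard $W$ as a real space, and put
$$\beta=\operatorname{Re}\ell,\qquad N=A-\lambda.$$
The form $\beta$ is symmetric and nondegenerate, and $N$ is $\beta$-self-adjoint by (1). The product $(A-\lambda)(A+\lambda)=A^2-\mu$ is singular, and $N(ix)=-i(A+\lambda)x$, so $N$ is singular. Take $k,V,v$ from the Lemma. We claim that
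$$\ell(Nx,y)=\overline{\ell(x,Ny)}\qquad(x,y\in V).\tag{4}$$
For $\lambda=0$ this is (1). For $\lambda>0$, (1) shows that $\omega=\operatorname{Im}\ell$ satisfies $\omega(Nx,y)=-\omega(x,(N+2\lambda)y)$. So $\ell=\beta$ on $V$ by Lemma (iii), and (4) follows.

By (4),
$$|\ell(N^rv,N^sv)|=|\ell(N^{r+s}v,v)|.$$
This is zero for $r+s\ge k$ and nonzero for $r+s=k-1$. Thus the Gram matrix of $v,Nv,\dots,N^{k-1}v$ has nonzero entries on the antidiagonal and zeros below it, so it is invertible.

Put $e_j=N^{k-j}v$, so that $e_0=0$. Then $Ae_j=\lambda e_j+e_{j-1}$, and $e_1,\dots,e_k$ is the required basis.

**Case 2: $\lambda$ is not real.** Now $A$ is invertible, and $\mu$ is negative or nonreal. Put
$$\beta(x,y)=\ell(x,Ay),\qquad N=A^2-\mu.$$
The form $\beta$ is complex bilinear and nondegenerate. It is symmetric by (1), and $N$ is $\beta$-self-adjoint by (2). Take $k,V,v$ from the Lemma.

By (2), $\ell(Nx,y)=\ell(x,(N+\mu-\bar\mu)y)$. If $\mu$ is nonreal, Lemma (iii) gives $\ell=0$ on $V$. So, whether or not $\mu$ is real,
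$$\ell(Nx,y)=\ell(x,Ny)\qquad(x,y\in V).\tag{5}$$
Therefore the matrix
$$G(x,y)=\begin{pmatrix}\ell(x,y)&\ell(x,Ay)\\ \ell(Ax,y)&\ell(Ax,Ay)\end{pmatrix}=\begin{pmatrix}\ell(x,y)&\beta(x,y)\\ \overline{\beta(x,y)}&\ell(y,A^2x)\end{pmatrix}$$
satisfies $G(Nx,y)=G(x,Ny)$ for $x,y\in V$. The Gram matrix of
$$v,\ Av,\ Nv,\ ANv,\ \dots,\ N^{k-1}v,\ AN^{k-1}v$$
thus consists of the $2\times2$ blocks $G(N^rv,N^sv)=G(N^{r+s}v,v)$. These vanish for $r+s\ge k$. For $r+s=k-1$ they equal $G(w,v)$, where $w=N^{k-1}v$.

We have $A^2w=\mu w$, and $h=\ell(w,v)=\ell(v,w)$ is real by (5). Since $\beta(w,v)\neq0$, and either $\mu<0$ or $h=0$,
$$\det G(w,v)=\bar\mu h^2-|\beta(w,v)|^2<0.$$
Hence the Gram matrix is invertible.

Put $e_j=N^{k-j}v$ again. Then $A(Ae_j)=\mu e_j+e_{j-1}$, and $e_1,\dots,e_k,Ae_1,\dots,Ae_k$ is the required basis. ∎

### Normalizing $\ell$

**Proposition 2.** *Let $(\ell,A)$ be indecomposable, and let $(\ell_0,A)$ be another pair on $W$ with the same operator. Then there are a sign $\varepsilon$ and an invertible complex-linear operator $Q$, commuting with $A$, such that*
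$$\ell_0(Qx,Qy)=\varepsilon\,\ell(x,y).$$

*Proof.* Write $\ell_0(x,y)=\ell(Px,y)$, where $P$ is linear, invertible and $\ell$-self-adjoint. Using (1) for both forms,
$$\ell(PAx,y)=\ell(PAy,x)=\ell(Ay,Px)=\ell(APx,y).$$
So $PA=AP$. Every real polynomial in $P$ is therefore $\ell$-self-adjoint and commutes with $A$.

Let $\alpha$ be an eigenvalue of $P$. Choose $f\in\mathbb R[t]$ and $\varepsilon=\pm1$ with $\alpha f(\alpha)^2=\varepsilon$. If $\alpha$ is real, the constant $f=|\alpha|^{-1/2}$ works. Otherwise $f(\alpha)$ can be any complex number, since $\mathbb C=\mathbb R+\mathbb R\alpha$.

The operator $Z=\varepsilon Pf(P)^2-I$ is singular. By Lemma (i), its generalized kernel is a nonzero summand, and so equals $W$. Thus $Z$ is nilpotent, and
$$Q=f(P)(I+Z)^{-1/2}=f(P)\sum_{j\ge0}\binom{-1/2}{j}Z^j$$
is a real polynomial in $P$ with $PQ^2=\varepsilon I$. Hence $Q$ is invertible and
$$\ell_0(Qx,Qy)=\ell(PQ^2x,y)=\varepsilon\,\ell(x,y).\qquad∎$$

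**Proof of (a).** By induction on $\dim W$, we may assume that the pair is indecomposable. By Proposition 1, $A$ has the matrix $C_{\lambda,k}$ in some basis $(u_j)$ of $W$.

Let $\ell_0$ be the form with matrix $H_{\lambda,k}$ in this basis. Then $(\ell_0,A)$ is a pair, so Proposition 2 provides $\varepsilon$ and $Q$. In the basis $(Q^{-1}u_j)$, the matrix of $A$ is still $C_{\lambda,k}$, and the matrix of $\ell$ is $\varepsilon H_{\lambda,k}$. The statement about which $\lambda$ occur follows from (3). ∎

## 5. Uniqueness

**Proof of (b).** Fix a decomposition as in (a), and fix $\lambda\in\Lambda$. As before, let $N=A-\lambda$ if $\lambda$ is real, and $N=A^2-\lambda^2$ otherwise. The real space $K_j=\ker N^j$ depends only on $A$, $\lambda$ and $j$, and it is the direct sum of its intersections with the blocks. By (3), blocks with a parameter other than $\lambda$ contribute nothing.

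*Sizes.* Consider a block $B(\varepsilon,\lambda,m)$. If $\lambda$ is real, then for $a,b\in\mathbb R^m$,
$$N(a+ib)=T_ma-i(2\lambda I_m+T_m)b.\tag{6}$$
So the part of $K_j$ in this block consists of the vectors supported on the first $\min(j,m)$ coordinates. These coordinates are real if $\lambda>0$ and arbitrary if $\lambda=0$. If $\lambda$ is not real, the part of $K_j$ is read off from (3).

In all cases its real dimension is $d\min(j,m)$, where $d=1$ if $\lambda>0$, $d=4$ if $\lambda^2<0$, and $d=2$ otherwise. Hence the number of blocks $B(\pm1,\lambda,m)$ with $m\ge j$ is
$$(\dim_{\mathbb R}K_j-\dim_{\mathbb R}K_{j-1})/d.$$
This determines the number of blocks of each size.

*Signs.* Let $(\lambda,k)$ be signed, and consider the real quadratic form
$$q(x)=\operatorname{Re}\ell(N^{k-1}x,x),\qquad x\in K_k.$$
It is the orthogonal sum of its restrictions to the blocks.

Let $x\in K_k$ lie in a block $B(\varepsilon,\lambda,m)$. Either $x$ is real, or $\lambda=0$ and $k-1$ is even, so (6) gives $N^{k-1}x=T_m^{k-1}x$. If $m<k$, this vector is zero. If $m\geq k$, it is $(x_k,0,\dots,0)^T$, and so $q(x)=\varepsilon\operatorname{Re}(x_k\bar x_m)$. Since $x_m=0$ when $m>k$, we obtain
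$$q(x)=\begin{cases}\varepsilon|x_k|^2&\text{if }m=k,\\ 0&\text{if }m\ne k.\end{cases}$$
The positive and negative indices of inertia of $q$ are therefore $d$ times the numbers of blocks $B(1,\lambda,k)$ and $B(-1,\lambda,k)$, respectively. By Sylvester's law of inertia, these numbers do not depend on the decomposition. ∎

**Proof of (c).** Put $E=I_k\oplus(-I_k)$ if $\lambda\notin\mathbb R$. Put $E=\operatorname{diag}(1,-1,\dots,1,-1)$ if $\lambda=0$ and $k$ is even. In both cases $E$ anticommutes with $H=H_{\lambda,k}$ and with $C=C_{\lambda,k}$. The change of basis $D=iE$ therefore turns $(H,C)$ into
$$(D^*HD,\ D^{-1}C\bar D)=(EHE,\ -ECE)=(-H,\ C).\qquad∎$$
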